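\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\F{{\mathbf{F}}}
\newcommand\eps{{\varepsilon}}

\begin{document}

\title{On the weak lonely runner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ runners with distinct constant speeds set off together around $\R/\Z$. The lonely runner conjecture predicts that each of them will at some time be at distance at least $\frac1n$ from the rest. A weak form of the conjecture, attributed to Spencer, asks that this happen to at least one of them. For both problems the bounds in the literature have the form $(\frac12+o(1))\frac1n$. We show that some runner reaches distance $(\frac23-o(1))\frac1n$, and that at least half of the runners reach $(\frac47-o(1))\frac1n$. We also show that some runner obtains, asymptotically, the conjectured distance in front of her and half of that distance behind her at the same time. Finally, we show that the analogue of the lonely runner conjecture over $\F_2[T]$ fails by a constant factor.
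\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ runners leave the origin of $\R/\Z$ together, with distinct constant velocities $v_1,\dots,v_n$. We take the velocities to be integers; real velocities are discussed in Remark \ref{real}. Writing $\|x\|$ for the distance from $x$ to the nearest integer, we define the \emph{loneliness} of the $i^{\mathrm{th}}$ runner by
$$\delta_i\coloneqq\max_{t\in\R/\Z}\ \min_{j\ne i}\|t(v_j-v_i)\|.$$
Throughout, $n$ counts all of the runners, so it is one larger than the parameter $n$ in \cite{tao}. The following problem goes back to Wills \cite{wills} and Cusick \cite{cusick}, and received its name in \cite{bggst}.

\begin{conjecture}[Lonely runner conjecture]\label{lrc}
One has $\delta_i\ge\frac1n$ for every $i$.
\end{conjecture}

After a sequence of recent computer-assisted works \cite{rosenfeld,trak,st,allikvere}, this has been announced for all $n\le15$. The survey \cite{survey} describes the earlier history, and the connections with diophantine approximation, view obstruction, flows and graph colouring. For general $n$ it is not known that \emph{any} runner becomes lonely. This question is attributed to Spencer; see \cite{ps}.

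\begin{conjecture}[Weak lonely runner conjecture]\label{weak}
One has $\delta_i\ge\frac1n$ for at least one $i$.
\end{conjecture}

Each of the other runners spends a proportion $2\delta$ of the time within distance $\delta$ of the $i^{\mathrm{th}}$ runner. The union bound therefore gives
\begin{equation}\label{trivial}
\delta_i\ge\frac1{2(n-1)}.
\end{equation}
Improvements to \eqref{trivial} of order $n^{-2}$ were found by Chen \cite{chen}, Chen and Cusick \cite{cc}, and Perarnau and Serra \cite{ps}. Tao \cite{tao} obtained an improvement of order $\frac{\log n}{n^2(\log\log n)^2}$, and Bedert \cite{bedert} one of order $n^{-5/3-o(1)}$; a refinement of the exponent $\frac53$ to $\frac{13}8$ is reported in \cite{hu}. All of these bounds are $(\frac12+o(1))\frac1n$.

To our knowledge, the freedom to choose the runner has not previously led to a better constant. The known results in this direction weaken the notion of loneliness instead. Czerwi\'nski and Grytczuk \cite{cg} showed that every runner becomes lonely if she may disregard one of the others. Perarnau and Serra \cite{ps} showed that, for large $n$, either Conjecture \ref{weak} holds for the given velocities or four runners are simultaneously lonely in this weaker sense.

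There is one easy source of lonely runners.

\begin{proposition}\label{alone}
Let $p$ be a prime. If $v_j\not\equiv v_i\pmod p$ for all $j\ne i$, then at time $\frac1p$ the $i^{\mathrm{th}}$ runner is at distance at least $\frac1p$ from all the others.
\end{proposition}

\begin{proof}
Each $\frac{v_j-v_i}p$ is a multiple of $\frac1p$ that is not an integer.
\end{proof}

This proposition need not apply to any runner. For example, let $n$ be even, let $P$ be the product of the primes up to $n^2$, and take distinct velocities of the form
$$u_1,\ u_1+P,\ u_2,\ u_2+P,\ \dots,\ u_{n/2},\ u_{n/2}+P.$$
At every time $\frac ap$ with $p\le n^2$ prime, each runner shares her position with a companion. However, runners who travel in pairs are inefficient at obstructing anybody else. Two runners within distance $\delta$ of each other rule out an arc of length at most $3\delta$, whereas \eqref{trivial} charges them $4\delta$. Our main result shows that this saving can be realised whenever Proposition \ref{alone} fails, with no assumption on the velocities.

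\begin{theorem}\label{main1}
Let $1\le k\le n$, and let $p$ be a prime with
$$p>2n-\frac k2-3.$$
Then among any $k$ of the $n$ runners there is one with $\delta_i\ge\frac1p$. In particular, $\max_i\delta_i\ge\frac1p$ for every prime $p>\frac{3n}2-3$.
\end{theorem}

\begin{corollary}\label{cor}
Arrange $\delta_1,\dots,\delta_n$ in increasing order as $\delta_{(1)}\le\dots\le\delta_{(n)}$. Then
\begin{equation}\label{quantile}
\delta_{(k)}\ge\frac1{2n-\frac k2+O(n^{0.525})}
\end{equation}
for $1\le k\le n$. Consequently, uniformly in the velocities as $n\to\infty$:
\begin{itemize}
\item[(i)] some runner has $\delta_i\ge(\frac23-o(1))\frac1n$;
\item[(ii)] at least half of the runners have $\delta_i\ge(\frac47-o(1))\frac1n$;
\item[(iii)] $\delta_1+\dots+\delta_n\ge2\log\frac43-o(1)=0.575\ldots-o(1)$.
\end{itemize}
\end{corollary}

We stress that this falls short of both conjectures. Conjecture \ref{weak} asks for $1$ in place of $\frac23$ in (i). For a runner who is prescribed in advance (the case $k=1$), Theorem \ref{main1} gives nothing beyond the result of \cite{cc}.

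We prove Theorem \ref{main1} in Section \ref{first-sec}. The runners are divided into classes according to their velocity modulo $p$, and we run the race until the \emph{first} time $t_0$ at which somebody is at distance at least $\frac1p$ from all the other members of her own class. Since this has not happened earlier, every runner still has a classmate within distance $\frac1p$ at time $t_0$. We then replace $t_0$ by $t_0+\frac ap$. This moves each class rigidly, so the distinguished runner stays away from her classmates and the remaining runners stay in their groups. A group of $m\ge2$ runners rules out at most $m+1\le\frac32m$ values of $a$, and so some value of $a$ survives.

Shifting time by multiples of $\frac1p$ is a standard device in this subject (see for instance \cite{bggst,cc,cg}). The graph that joins nearby runners, and its evolution in time, were brought to bear on Conjecture \ref{weak} in \cite{ps}. The ingredient that appears to be new is the choice of $t_0$, which forces the runners into groups and so removes the need to estimate any intersections of Bohr sets.

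Our second result shows that the same method reaches the conjectured constant on one side of the runner, if one settles for half as much on the other side.

\begin{theorem}\label{main2}
Let $p\ge n-1$ be a prime. Then there are a runner $i$ and a time $t$ such that no other runner lies in the open arc
$$\left(tv_i-\frac1{2p},\ tv_i+\frac1p\right).$$
\end{theorem}

Thus some runner has a clear stretch of length $(1-o(1))\frac1n$ ahead of her and $(\frac12-o(1))\frac1n$ behind her. The union bound only gives a total length of $\frac1{n-1}$. One may compare this with a theorem of Shakan \cite{shakan}, according to which every $A\subset\Z/p\Z$ with at least two elements has a dilate with a gap of length at least $\frac{2p}{\#A}-2$. That result produces a longer gap, but does not control the gap next to it. Theorem \ref{main2} is proved in Section \ref{second-sec}.

In Section \ref{short-sec} we show that Conjecture \ref{weak} itself can only fail for velocities that are very badly distributed modulo primes.

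\begin{proposition}\label{short}
Suppose that for some prime $p\le2n$ with $p\ne n+1$, some residue class modulo $p$ contains exactly one of the velocities. Then $\max_i\delta_i\ge\frac1n$.
\end{proposition}

\begin{corollary}\label{short2}
There is an absolute constant $C$ such that Conjecture \ref{weak} holds whenever $n\ge C$ and the velocities lie in an interval of length at most $4n-Cn^{0.525}$.
\end{corollary}

For comparison, Conjecture \ref{lrc} holds for a given runner if the speeds relative to her are at most $1.2(n-1)$, by \cite{tao}, and for large $n$ if they are at most $(2-\eps)n$, by a theorem of Bohman and Peng \cite{bp}.

Our last result concerns the function field model of Chow and Rimani\'c \cite{cr}. For a nonzero $\beta\in\F_q((1/T))$ put $|\beta|\coloneqq q^{\deg\beta}$, and put $|0|\coloneqq0$. Let $\|\beta\|$ be the distance from $\beta$ to $\F_q[T]$. Let $C_k(q)$ be the least size of a set $\mathcal F$ of nonzero polynomials such that for every $\alpha\in\F_q((1/T))$ there is $f\in\mathcal F$ with $\|\alpha f\|<q^{-k}$. The counterpart of Conjecture \ref{lrc} is the prediction
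$$C_k(q)=1+q+\dots+q^k.$$
When $q=2$ this exceeds the union bound by a factor of about two, just as over the integers. Hu \cite{hu} recently found a counterexample by computer search, showing that $C_3(2)\le13$. We show that this is not an accident of small parameters.

\begin{theorem}\label{main3}
For every $k\ge1$ one has
$$C_k(2)\le2^{k-1}+\left\lfloor\frac{2^{k+2}}3\right\rfloor\le\frac{11}{12}\cdot2^{k+1}.$$
In particular, the conjecture of Chow and Rimani\'c is false over $\F_2$ for every $k\ge3$, and remains false in its asymptotic form as $k\to\infty$.
\end{theorem}

So a proof of Conjecture \ref{lrc}, even up to a factor $1+o(1)$, cannot carry over to $\F_2[T]$. We prove Theorem \ref{main3} in Section \ref{ff-sec}. There we also carry out a similar construction over the integers, where it misses the conjectured bound by a factor of $\frac{10}9$.

\section{Notation and preliminaries}

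Implied constants in the $O()$ notation are absolute, and $o(1)$ denotes a quantity tending to zero as $n\to\infty$, uniformly in the velocities. We write $\#A$ for the cardinality of a finite set $A$, and $x_i(t)\coloneqq tv_i\in\R/\Z$ for the position of runner $i$ at time $t$.

We use the theorem of Baker, Harman and Pintz \cite{bhp} that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. This affects only the error terms. The prime number theorem suffices for parts (i)--(iii) of Corollary \ref{cor}.

For the rest of this section we fix a prime $p$ and a parameter $\sigma\in\{\frac12,1\}$. Two runners are \emph{classmates} if they are distinct and their velocities are congruent modulo $p$. This divides the runners into \emph{classes}. If $i$ and $j$ are classmates, then
\begin{equation}\label{rigid}
x_j\left(t+\frac ap\right)-x_i\left(t+\frac ap\right)=x_j(t)-x_i(t)
\end{equation}
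for all $t$ and all integers $a$.

If there is only one class, we can replace each $v_i$ by $\frac{v_i-v_1}p$. This rescales time and rotates the circle, and so does not change the relative positions that the runners can attain. It also decreases $\max_iv_i-\min_iv_i$. After finitely many repetitions we may therefore assume that
\begin{equation}\label{two}
\text{there are at least two classes.}
\end{equation}

Let $W$ be the open arc $(-\frac\sigma p,\frac1p)$ in $\R/\Z$, and let $\overline W$ be its closure. We say that $j$ \emph{obstructs} $i$ at time $t$ if $j\ne i$ and $x_j(t)-x_i(t)\in W$. Theorems \ref{main1} and \ref{main2} both assert the existence of an unobstructed runner, with $\sigma=1$ and $\sigma=\frac12$ respectively.

\begin{lemma}[The first departure]\label{first}
Let $S$ be a nonempty set of runners, each of whom has a classmate. Suppose that at some time, some member of $S$ is not obstructed by any of her classmates. Then there are a time $t_0$ and a runner $i\in S$ with the following properties.
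\begin{itemize}
\item[(a)] No classmate of $i$ obstructs $i$ at time $t_0$.
\item[(b)] Every $j\in S$ has a classmate $l$ with $x_l(t_0)-x_j(t_0)\in\overline W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the set of $t\in[0,1]$ at which some member of $S$ is not obstructed by any classmate. By hypothesis and periodicity, $E$ is nonempty. It is closed because $W$ is open. It does not contain $0$, since at time $0$ all runners are at the origin and every member of $S$ has a classmate. So $t_0\coloneqq\min E$ is positive, and (a) holds for some $i\in S$.

Now let $j\in S$. At each time in $[0,t_0)$, some classmate obstructs $j$. As there are finitely many runners, a single classmate $l$ does so along a sequence of times tending to $t_0$. Passing to the limit gives (b).
\end{proof}

Given a time $t_0$, form the graph in which two runners are joined if they are classmates and $\|x_j(t_0)-x_l(t_0)\|\le\frac1p$. We call its connected components the \emph{clusters} at time $t_0$. Each cluster lies in a single class. Given a runner $i$, we say that a cluster $K$ \emph{excludes} the value $a\in\{0,\dots,p-1\}$ if some member of $K$ obstructs $i$ at time $t_0+\frac ap$.

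\begin{lemma}[The cost of a cluster]\label{cost}
Let $K$ be a cluster at time $t_0$ with $m<p$ members. Then the positions of these members at time $t_0$ have real representatives $y_1\le\dots\le y_m$ with
\begin{equation}\label{lift}
y_{r+1}-y_r\le\frac1p\quad(1\le r<m),\qquad y_m-y_1<1-\frac1p.
\end{equation}
If $i$ is a runner outside the class containing $K$, then $K$ excludes at most
\begin{equation}\label{count}
\big\lceil p(y_m-y_1)+1+\sigma\big\rceil
\end{equation}
values of $a$.
\end{lemma}

\begin{proof}
List the $m$ positions in cyclic order, with multiplicity. The $m$ gaps between them sum to $1$, and $m<p$, so some gap exceeds $\frac1p$. Two such gaps would disconnect $K$, so there is exactly one. Cutting the circle in this gap gives \eqref{lift}.

The differences $v_j-v_i$ with $j\in K$ are all congruent modulo $p$ to a single integer $c$, which is not divisible by $p$. Let $y$ be a real representative of $x_i(t_0)$. At time $t_0+\frac ap$, the positions of the members of $K$ relative to $i$ are $y_r-y+\frac{ac}p$ modulo $1$. If one of these lies in $W$, then $ac$ is congruent modulo $p$ to an integer in the open interval
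$$\big(p(y-y_m)-\sigma,\ p(y-y_1)+1\big).$$
An open interval of length $L$ contains at most $\lceil L\rceil$ integers. Since $c$ is invertible modulo $p$, each of these integers accounts for exactly one value of $a$, and \eqref{count} follows.
\end{proof}

\begin{remark}\label{real}
Our lower bounds for the $\delta_i$ also hold for distinct real velocities, provided that $\delta_i$ is defined as a supremum over $t\in\R$. Indeed, given $\eps>0$, simultaneous approximation provides arbitrarily large integers $M$ for which each $Mv_i$ is within $\eps$ of an integer $u_i$. For large $M$ the $u_i$ are distinct. For $0\le t\le1$ one has $|Mtv_i-tu_i|\le\eps$, so each $\delta_i$ is at least the corresponding quantity for $u_1,\dots,u_n$, minus $2\eps$. Now let $\eps\to0$.
\end{remark}

\section{Proof of first theorem}\label{first-sec}

We now prove Theorem \ref{main1}. Fix the prime $p$, and take $\sigma=1$. Let $S$ be the given set of $k$ runners, and assign weights
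$$w_j\coloneqq\begin{cases}\frac32&\text{if }j\in S,\\ 2&\text{if }j\notin S.\end{cases}$$
The hypothesis on $p$ is then
\begin{equation}\label{hyp}
\sum_{j=1}^nw_j<p+3.
\end{equation}
We show by induction on $n\ge2$ that \eqref{hyp} and $S\ne\emptyset$ imply that some member of $S$ is unobstructed at some time.

We may assume \eqref{two}. If some member of $S$ has no classmate, then we are done by Proposition \ref{alone}. This covers the base case $n=2$. We may therefore assume that every member of $S$ has a classmate.

Let $C$ be a class that meets $S$, so that $2\le\#C<n$. The weights are positive, so \eqref{hyp} continues to hold when the sum is restricted to $C$. Applying the induction hypothesis to the runners in $C$ and the subset $S\cap C$, we find a member of $S$ who at some time is not obstructed by any classmate. Thus Lemma \ref{first} applies. Let $t_0$ and $i\in S$ be as in that lemma, and let $C_0$ be the class of $i$. By property (a) and \eqref{rigid}, no member of $C_0$ obstructs $i$ at any of the times $t_0+\frac ap$.

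Let $K$ be a cluster at time $t_0$ that lies outside $C_0$, and let $m\coloneqq\#K$. Then $K$ excludes at most $m+1$ values of $a$. This is trivial if $m\ge p$. If $m<p$, it follows from \eqref{count}, because $p(y_m-y_1)\le m-1$ by \eqref{lift}. Next, we claim that
\begin{equation}\label{key}
m+1\le\sum_{j\in K}w_j.
\end{equation}
If $m\ge2$, the right-hand side is at least $\frac32m\ge m+1$. If $m=1$, then the only member of $K$ has no classmate within distance $\frac1p$. By property (b) she does not belong to $S$, so her weight is $2$. This proves \eqref{key}.

We sum \eqref{key} over all clusters outside $C_0$. The class $C_0$ has at least two members, and hence total weight at least $3$. By \eqref{hyp}, the number of excluded values of $a$ is therefore at most
$$\sum_{j\notin C_0}w_j\le\sum_{j=1}^nw_j-3<p.$$
So some $a\in\{0,\dots,p-1\}$ is not excluded, and $i$ is unobstructed at time $t_0+\frac ap$. This closes the induction and proves Theorem \ref{main1}.

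\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{bhp} there is a prime $p$ with
$$2n-\frac k2\le p\le2n-\frac k2+O(n^{0.525}).$$
Applying Theorem \ref{main1} to the $k$ runners of smallest loneliness gives $\delta_{(k)}\ge\frac1p$, which is \eqref{quantile}. Parts (i) and (ii) are the cases $k=n$ and $k=\lceil n/2\rceil$. Summing \eqref{quantile} over $k$ gives
$$\sum_{i=1}^n\delta_i\ge\int_0^1\frac{dx}{2-x/2}-o(1)=2\log\frac43-o(1),$$
which is (iii).
\end{proof}

\begin{remark}
When $k=n$, the inequality \eqref{key} is an equality for clusters of size two. The loss of a factor $\frac32$ relative to Conjecture \ref{weak} thus arises when almost all runners are in separate pairs at time $t_0$, with distances close to $\frac1p$. To do better in that situation, one would want to show that different pairs often exclude the same value of $a$. Our choice of $t_0$ gives no information about the relative positions of different classes, and we do not know how to obtain such a gain.
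\end{remark}

\section{Proof of second theorem}\label{second-sec}

We now prove Theorem \ref{main2}. Fix $p$, take $\sigma=\frac12$, and let $S$ be the set of all runners. We induct on $n$ in the range $2\le n\le p+1$.

As before, we may assume \eqref{two}. By Proposition \ref{alone} we may also assume that every runner has a classmate; in particular the case $n=2$ is settled. The induction hypothesis, applied to any one class, verifies the hypothesis of Lemma \ref{first}. Let $t_0$ and $i$ be as in that lemma, and let $C_0$ be the class of $i$. Again no member of $C_0$ obstructs $i$ at any of the times $t_0+\frac ap$.

We claim that a cluster $K$ outside $C_0$ with $m$ members now excludes at most $m$ values of $a$. We may assume that $m<p$, and take $y_1\le\dots\le y_m$ as in Lemma \ref{cost}. Apply property (b) to the runner represented by $y_m$. The classmate that it provides is within distance $\frac1p$ of her, and so lies in $K$. Hence $m\ge2$, and there is $r<m$ with
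$$y_r-y_m\in\left[-\frac1{2p},\frac1p\right]+\Z.$$
On the other hand, \eqref{lift} gives $-1+\frac1p<y_r-y_m\le0$. Together these force $y_m-y_r\le\frac1{2p}$, and hence $y_m-y_{m-1}\le\frac1{2p}$. Using \eqref{lift} for the other $m-2$ gaps, we obtain
$$p(y_m-y_1)\le m-\frac32.$$
The claim now follows from \eqref{count}.

Summing over the clusters outside $C_0$, the number of excluded values of $a$ is at most $n-\#C_0\le n-2<p$. Hence $i$ is unobstructed at some time $t_0+\frac ap$, which proves Theorem \ref{main2}.

\section{Velocities in a short progression}\label{short-sec}

We first prove Proposition \ref{short}. If $p\le n$, it follows from Proposition \ref{alone}. So we may assume that $n+2\le p\le2n$; in particular $p$ is odd.

Let $A\subset\Z/p\Z$ be the set of residues containing none of the velocities, and let $B$ be the set of residues containing exactly one. Then $A$ is nonempty because $p>n$, and $B$ is nonempty by hypothesis. Every remaining residue contains at least two velocities, so
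$$n\ge\#B+2(p-\#A-\#B).$$
Rearranging, $2\#A+\#B\ge2p-n\ge p+2$. The Cauchy--Davenport inequality now gives
$$\#(A+A)\ge\min(p,\,2\#A-1)\ge p+1-\#B.$$
Therefore $A+A$ contains $2b$ for some $b\in B$. In other words, there is a residue $r$ with $b+r\in A$ and $b-r\in A$. As $b\notin A$, we have $r\ne0$.

Let $i$ be the runner with $v_i\equiv b\pmod p$, and let $a$ be an inverse of $r$ modulo $p$. For $j\ne i$ we have $v_j-v_i\not\equiv0,\pm r$, and hence $a(v_j-v_i)\not\equiv0,\pm1\pmod p$. So at time $\frac ap$ every other runner is at distance at least $\frac2p\ge\frac1n$ from runner $i$. This proves Proposition \ref{short}.

Next we prove Corollary \ref{short2}. Normalise the smallest velocity to be $0$, and let $D$ be the largest. Let $p<p'$ be the two largest primes not exceeding $2n$. By \cite{bhp}, if $C$ is large enough then $p>n+1$ and $D<2p$.

Suppose that Conjecture \ref{weak} fails for these velocities. By Proposition \ref{short}, no residue class modulo $p$ contains exactly one of them. Since $D<2p$, the velocities must then split into pairs $\{v,v+p\}$. Consequently the polynomial $\sum_iz^{v_i}$ is divisible by $1+z^p$. For the same reason it is divisible by $1+z^{p'}$. These two divisors have simple roots, and their only common root is $-1$. Comparing degrees gives $D\ge p+p'-1\ge2p$, a contradiction.

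\section{The function field analogue}\label{ff-sec}

We now prove Theorem \ref{main3}. For nonzero $f\in\F_2[T]$, let $\nu(f)$ be the exponent of the largest power of $T$ dividing $f$. Define
\begin{align*}
\mathcal F_0&\coloneqq\{f\ne0:\ \deg f=k+1,\ \nu(f)=0\},\\
\mathcal F_1&\coloneqq\{f\ne0:\ \deg f\le k+1,\ \nu(f)\text{ odd}\},\\
\mathcal F_2&\coloneqq\{f\ne0:\ \deg f=k+1,\ \nu(f)=1\},
\end{align*}
and set $\mathcal F\coloneqq\mathcal F_0\cup(\mathcal F_1\setminus\mathcal F_2)$. We have $\#\mathcal F_0=2^k$ and $\#\mathcal F_2=2^{k-1}$, while
$$\#\mathcal F_1=\sum_{\substack{1\le j\le k+1\\ j\text{ odd}}}2^{k+1-j}=\left\lfloor\frac{2^{k+2}}3\right\rfloor.$$
As $\mathcal F_2\subset\mathcal F_1$, the set $\mathcal F$ has the size stated in the theorem.

Let $\alpha\in\F_2((1/T))$, and let $U$ be the set of polynomials $f$ of degree at most $k+1$ (including zero) with $\|\alpha f\|<2^{-k}$. We must show that $U$ meets $\mathcal F$. The set $U$ is defined by $k$ linear equations in a vector space of dimension $k+2$, so it is a subspace containing two distinct nonzero elements $f_1,f_2$. Write
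$$\alpha f_j=a_j+y_j,\qquad a_j\in\F_2[T],\qquad|y_j|\le2^{-k-1}$$
for $j=1,2$. The polynomial
$$\Delta\coloneqq f_1a_2-f_2a_1=f_2y_1-f_1y_2$$
obeys $|\Delta|\le1$, so it equals $0$ or $1$.

Suppose first that $\Delta=1$. The first expression for $\Delta$ shows that $f_1,f_2$ are not both divisible by $T$. The second shows that they do not both have degree at most $k$. Thus the constant coefficient and the coefficient of $T^{k+1}$ are nonzero linear functionals on the span of $f_1,f_2$. Each of them vanishes on exactly one of $f_1$, $f_2$, $f_1+f_2$. So neither vanishes on at least one of these three polynomials, and that polynomial lies in $U\cap\mathcal F_0$.

Suppose instead that $\Delta=0$. Write the common value of $a_1/f_1$ and $a_2/f_2$ as $a/g$ in lowest terms. Then $f_j=h_jg$ and $y_j=h_j(\alpha g-a)$ for distinct nonzero polynomials $h_1,h_2$, one of which must have positive degree. Hence $\deg g\le k$ and $|\alpha g-a|\le2^{-k-2}$. It follows that $g$, $Tg$ and $(T+1)g$ all lie in $U$. If $\deg g=k$ and $\nu(g)=0$, then $(T+1)g\in\mathcal F_0$. Otherwise neither $g$ nor $Tg$ lies in $\mathcal F_2$, while one of them lies in $\mathcal F_1$. In both cases $U$ meets $\mathcal F$.

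Finally, $\frac{11}{12}\cdot2^{k+1}<2^{k+1}-1$ when $k\ge3$. This completes the proof of Theorem \ref{main3}.

\begin{remark}
There is a similar construction over $\Z$, based on the primes $2$ and $3$. Let $N\ge2$. Let $V$ consist of the positive integers less than $2N$ that are coprime to $6$, together with the integers in
$$[N/2,N)\cup[N/8,N/4)\cup[N/32,N/16)\cup\cdots$$
that are not coprime to $6$. Then $\#V=\frac{10}9N+O(\log N)$, and $V$ contains $q$ or $2q$ for each positive integer $q<N$. We claim that for every $t$ there is $v\in V$ with $\|tv\|\le\frac1N$.

By symmetry and continuity we may take $t\in(0,\frac12)$ to be irrational. Let $q$ be the least positive integer with $y\coloneqq\|qt\|\le\frac1{2N}$, so that $q<2N$ by Dirichlet's theorem. If $q<N$, then $v=q$ or $v=2q$ will do. Otherwise $q$ is the denominator of a convergent to $t$. Let $q'<q$ be the preceding denominator, and put $y'\coloneqq\|q't\|>y$. The two errors have opposite signs, and $qy'+q'y=1$; in particular $y'\le\frac1N$. If $q+q'<2N$, then $\|(q+q')t\|\le y'-y\le\frac1N$. If $q+q'\ge2N$, then
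$$\|(q-q')t\|\le y+y'\le\frac{2(qy'+q'y)}{q+q'}\le\frac1N.$$
Either way we have three pairwise coprime positive integers $v<2N$ with $\|tv\|\le\frac1N$. One of them is coprime to $6$, and the claim follows.

A counterexample to Conjecture \ref{lrc} would need $\#V\le N-2$, so for large $N$ this construction misses by a factor of about $\frac{10}9$. For $N=8$ it gives $V=\{1,4,5,6,7,11,13\}$, one of the sporadic extremal sets listed by Goddyn and Wong \cite{gw}.
\end{remark}

\end{document}
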